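\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shigesada--Kawasaki--Teramoto system beyond entropy structure]{
The Shigesada--Kawasaki--Teramoto \\
cross-diffusion system beyond entropy structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions to the $n$-species population model of Shigesada, Kawasaki,
and Teramoto are constructed in every space dimension, for measure initial data, and
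for a class of coefficients that contains systems without any entropy.
The only condition is that the matrix of the ratios of cross-diffusion to
self-diffusion has spectral radius $\rho<9$. The logarithmic entropy of Chen, J\"ungel,
and Wang requires $\rho<8$, and it is shown that no entropy
can improve the constant $8$. The entropy is replaced by a monotonicity inequality with
state-dependent weights, combined with compensated compactness.
The same inequality yields weak--strong uniqueness, partial regularity, and the
exponential convergence of every weak solution to the constant steady state.
\end{abstract}

\maketitle


\section{Introduction}

Shigesada, Kawasaki, and Teramoto (SKT) proposed in \cite{SKT79} a model for competing
populations whose members disperse faster in crowded regions.
For two species, global weak solutions exist regardless of the size of the
cross-diffusion \cite{ChJu04,ChJu06}, and a recent preprint \cite{BGZ26} provides
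classical solutions in the presence of competitive reactions.
For three or more fully coupled species, all large-data existence results known to us
rest on a convex entropy. In this paper, we prove global existence in a range of
coefficients in which an entropy need not exist.

The population densities $u_1,\ldots,u_n$ solve
\begin{equation}\label{1.eq}
  \pa_t u_i = \Delta F_i(u), \quad F_i(u)=u_ip_i(u), \quad
  p_i(u) = a_{i0} + \sum_{j=1}^n a_{ij}u_j,
\end{equation}
for $t>0$ in a bounded domain $\Omega\subset\R^d$, together with
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\Omega, \quad
  \na F_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\ i=1,\ldots,n.
\end{equation}
The numbers $a_{ii}$ describe self-diffusion, and $a_{ij}$ with $1\le j\neq i$
cross-diffusion. The diffusion matrix is the Jacobian $A(u)=F'(u)$.
By an {\em entropy} we mean a strictly convex function $h\in C^2((0,\infty)^n)$ such that
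\begin{equation}\label{1.ent}
  z^Th''(u)A(u)z\ge 0\quad\mbox{for all }u\in(0,\infty)^n,\ z\in\R^n.
\end{equation}

Chen, Daus, and J\"ungel \cite{CDJ18} used the Boltzmann entropy
$\sum_i\pi_iu_i(\log u_i-1)$ to obtain global weak solutions, either under detailed
balance, $\pi_ia_{ij}=\pi_ja_{ji}$, or if
$4a_{ii}>\sum_j(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2$. Detailed balance was
generalized to a translation condition in \cite{CLLW24}, and for $n=3$, Du and Huang
\cite{DuHu26} determined the exact range of the Boltzmann entropy in the form of a
triangle condition. Entropies are combined with duality estimates in
\cite{DLMT15,LeMo17}, and their existence for general cross-diffusion systems is studied in
\cite{ChJu21,CJZ26}. The work closest to ours is due to Chen, J\"ungel, and Wang
\cite{CJW23}. They showed in \cite[Lemma 3]{CJW23} that
\begin{equation}\label{1.log}
  h_0(u)=\sum_{i=1}^n\pi_i(u_i-\log u_i)\quad\mbox{satisfies}\quad
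  z^Th_0''(u)A(u)z\ge\frac{\kappa}{4}\sum_{i=1}^n\frac{z_i^2}{u_i},
\end{equation}
where $\kappa=\min_i(8\pi_ia_{ii}-\sum_{j\neq i}\pi_ja_{ji})$. If $\kappa>0$, they
deduced global existence for $d\le 3$ and positive data of finite entropy,
which have to be square integrable when $d\ge 2$.
For $d=1$ and $a_{i0}>0$, they also proved that their solution tends to a constant.

It is convenient to express this condition by a single number. If all $a_{ii}>0$, let
$$
  \rho = \mbox{spectral radius of }
  \Big((1-\delta_{ij})\frac{a_{ij}}{a_{ii}}\Big)_{i,j=1}^n.
$$
By Perron--Frobenius theory, $\rho<r$ holds if and only if there are $\pi_i>0$ with
$r\pi_ia_{ii}>\sum_{j\neq i}\pi_ja_{ji}$ for all $i$. Thus \cite{CJW23} covers $\rho<8$.
We show that $8$ is the exact threshold for the existence of entropies,
but not for the existence of solutions: solutions exist whenever $\rho<9$.

The three-species example from \cite{CJW23} allows for a comparison. Let
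$a_{13}=a_{21}=a_{32}=1$ and $a_{12}=a_{23}=a_{31}=0$, so that
$\rho^{-3}=a_{11}a_{22}a_{33}$. The lower threshold for $a_{11}a_{22}a_{33}$ is
$1/64$ in \cite{DuHu26} (as a limit of positive coefficients), $1/512$ in \cite{CJW23},
and $1/729$ here.

Our substitute for the entropy is the following fact. If $\rho<9$, then for every
$c\in(0,\infty)^n$ there are weights $w_i=w_i(c)>0$ such that
\begin{equation}\label{1.mono}
  \sum_{i=1}^n w_i(u_i-c_i)\big(F_i(u)-F_i(c)\big)\ge|u-c|^2+|u-c|^3
  \quad\mbox{for all }u\in[0,\infty)^n.
\end{equation}
The matrix $h''$ in \eqref{1.ent} has to be a Hessian, whereas $w(c)$ is not subject to any
integrability condition. This freedom is the source of the improvement.

Our hypotheses are as follows:
\begin{itemize}
\item[(A1)] Domain: $d\ge 1$ is arbitrary, and $\Omega\subset\R^d$ is a bounded $C^2$ domain.
\item[(A2)] Initial datum: $u_1^0,\ldots,u_n^0$ are nonnegative finite Borel measures
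on $\overline\Omega$.
\item[(A3)] Coefficients: all $a_{ij}$ and $a_{i0}$ are nonnegative, and for some
$\pi_1,\ldots,\pi_n>0$,
\begin{equation}\label{1.nine}
  9\pi_ia_{ii} > \sum_{j=1,\,j\neq i}^n\pi_ja_{ji}, \quad i=1,\ldots,n.
\end{equation}
\end{itemize}
Condition \eqref{1.nine} means that $a_{ii}>0$ and $\rho<9$.
It is inherited by every subsystem obtained by deleting species.

\subsection*{Notation}

We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$,
and $\bar f=\fint_\Omega fdx$. The space $W^{2,p}_\nu(\Omega)$ consists of all
$\phi\in W^{2,p}(\Omega)$ with $\na\phi\cdot\nu=0$ on $\pa\Omega$. For $f\in L^p(\Omega)$,
$1<p<\infty$, we denote by $\cN f\in W^{2,p}_\nu(\Omega)$ the solution with zero mean to
$-\Delta\psi=f-\bar f$. It satisfies $\|\cN f\|_{W^{2,p}(\Omega)}\le C\|f\|_p$.

A {\em weak solution} to \eqref{1.eq}--\eqref{1.bic} is a function $u$ with nonnegative
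components $u_i\in L^3_{\rm loc}(0,\infty;L^3(\Omega))$ such that
\begin{equation}\label{1.weak}
  \frac{d}{dt}\int_\Omega u_i\phi dx = \int_\Omega F_i(u)\Delta\phi dx
  \quad\mbox{in }\mathcal{D}'(0,\infty)\mbox{ for all }\phi\in W^{2,3}_\nu(\Omega),
\end{equation}
and $\operatorname{ess\,lim}_{t\to0}\int_\Omega u_i(t)\phi dx=\int_{\overline\Omega}\phi du_i^0$
for all $\phi\in C^0(\overline\Omega)$. Equation \eqref{1.weak} is the formulation used in
\cite{CJW23}. It implies that $\bar u_i$ is constant in time.

\begin{theorem}[Global existence]\label{thm.ex}
Under Assumptions (A1)--(A3), problem \eqref{1.eq}--\eqref{1.bic} has a weak solution $u$.
It has the following additional properties for every $T>0$.
\begin{itemize}
\item[(i)] If all $u_i^0$ belong to $H^1(\Omega)'$, in particular if $d=1$ or
$u_i^0\in L^2(\Omega)$, then
$$
  u_i\in L^3(Q_T)\cap C^0([0,T];H^1(\Omega)'), \quad
  \pa_tu_i\in L^{3/2}(0,T;W^{2,3}_\nu(\Omega)').
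$$
\item[(ii)] If $\kappa>0$ in \eqref{1.log} and $u^0$ is a function with
$\int_\Omega h_0(u^0)dx<\infty$, then $u_i>0$ a.e.,
$\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$, and for a.e.\ $t>0$,
$$
  \int_\Omega h_0(u(t))dx+\kappa\sum_{i=1}^n\int_0^t\int_\Omega|\na\sqrt{u_i}|^2dxds
  \le\int_\Omega h_0(u^0)dx.
$$
\end{itemize}
\end{theorem}

Parts (i) and (ii) recover \cite[Theorem 1]{CJW23} and extend it to all dimensions.
For the proof, we use the implicit time discretization of \cite{DLMT15} and
the duality estimate going back to \cite{PiSc97}, which bounds the approximate solutions in
$L^3$. No gradient bound is used in the limit. Instead, the equation
controls the weak limit of $u_iF_i(u)$ by the product of the weak limits. This is a
parabolic form of the compensated compactness of Murat and Tartar \cite{Tar79};
see \cite{Mou16,Pan11}, and \cite{Mou20} for a duality approach to
compactness in triangular SKT systems. Inequality \eqref{1.mono}, with $c$ equal to the value
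of the weak limit at a given point, then reduces the Young measure to a Dirac mass.

The next theorem shows that Theorem \ref{thm.ex} includes systems to which no entropy
method applies. The entropies that it excludes need not be sums of functions of one variable,
and no growth or symmetry condition is imposed.

\begin{theorem}[Threshold for entropies]\label{thm.no}
For every $\rho_0>8$, there exist $n\in\N$ and positive coefficients $(a_{ij})_{i,j=1}^n$
with $\rho<\rho_0$ such that \eqref{1.eq} has no entropy for any choice of $a_{i0}\ge0$.
\end{theorem}

Inequality \eqref{1.mono} is used at the level of the $H^1(\Omega)'$ norm, where every weak
solution satisfies an energy identity. Hence, the following properties do not depend
on how the solution was constructed.

\begin{theorem}[Uniqueness, regularity, and large-time behavior]\label{thm.time}
Assume (A1)--(A3), and let $u$ be any weak solution to \eqref{1.eq}--\eqref{1.bic}.
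\begin{itemize}
\item[(i)] Let $u\in L^3(Q_T)$, and let $v$ be a weak solution on $(0,T)$ with the same
initial datum whose components are positive and Lipschitz continuous on $\overline{Q_T}$.
Then $u=v$ in $Q_T$.
\item[(ii)] The function $u$ is smooth in an open subset of $\Omega\times(0,\infty)$
that contains almost every point at which all $u_i$ are positive.
\item[(iii)] There exist $C$, $\lambda$, $t_0>0$ such that
$$
  \|u(t)-\bar u\|_{L^1(\Omega)}\le Ce^{-\lambda t}\quad\mbox{for a.e. }t>0.
$$
Moreover, $u$ is smooth and $|u-\bar u|\le Ce^{-\lambda t}$ in
$\{t>t_0,\ \operatorname{dist}(x,\pa\Omega)>2e^{-\lambda t}\}$.
\end{itemize}
\end{theorem}

Part (iii) removes the hypotheses $d=1$ and $a_{i0}>0$ from \cite[Theorem 2]{CJW23} and
adds a rate. Weak--strong uniqueness was obtained by relative entropy in \cite{ChJu19}, and
stability in $H^{-1}$ under a smallness condition in \cite{BMM21}. Partial regularity was
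proved in \cite{BRZ22} for bounded solutions to systems with an entropy.

We do not determine the largest range of $\rho$ in which solutions exist, and we prove nothing
for arbitrary coefficients. The constant $9$ is not optimized, but \eqref{1.mono} can fail for
$\rho=13$ (Remark \ref{rem.13}). We do not claim a global gradient bound for $8\le\rho<9$.
Like the condition of \cite{CJW23}, Assumption (A3) does not include all
detailed-balance systems.

Inequality \eqref{1.mono} is established in Section \ref{sec.mono}.
Sections \ref{sec.ex}, \ref{sec.no}, and \ref{sec.time} contain the proofs of Theorems
\ref{thm.ex}, \ref{thm.no}, and \ref{thm.time}, respectively. The energy identity and two
elementary estimates are proved in Appendix \ref{sec.app}.


\section{Monotonicity of the fluxes}\label{sec.mono}

\begin{proposition}\label{prop.mono}
Assume (A3). Every point of $(0,\infty)^n$ has an open neighborhood
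$U\subset(0,\infty)^n$ such that \eqref{1.mono} holds for all $c\in U$ with one and the same
vector $w\in(0,\infty)^n$.
\end{proposition}

With $x_i=u_i/c_i$, we have
\begin{equation}\label{2.scale}
  (u_i-c_i)(F_i(u)-F_i(c))=c_i^2\big(a_{i0}(x_i-1)^2+E_i(x)\big), \quad
  E_i(x):=\sum_{j=1}^na_{ij}c_jG(x_i,x_j),
\end{equation}
where, for $x$, $y\ge 0$,
\begin{equation}\label{2.G}
  G(x,y)=(x-1)(xy-1)=(x-1)^2y+(x-1)(y-1).
\end{equation}
Since $G(x,x)=(x-1)^2(x+1)$, Young's inequality gives
\begin{equation}\label{2.Gb}
  G(x,x)\ge\max\{|x-1|^2,|x-1|^3\}, \quad |G(x,y)|\le C(G(x,x)+G(y,y)).
\end{equation}

We measure the distance of $x_i$ from $1$ by a family of functions $\varphi_s$.
The parameter $s>0$ plays the role of the ratio of cross-diffusion to self-diffusion. Set
$$
  \alpha_s=\Big(\frac{s}{9}\Big)^{1/3}, \quad \theta_s=\frac{s}{1+s}, \quad
  D_s=\frac34+\frac{1}{1+s}, \quad \lambda_s=\min\{1,\alpha_s\}, \quad
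  \gamma_s=\frac{\theta_s^2}{4D_s\alpha_s^2},
$$
and
$$
  \varphi_s(y)=\begin{cases}
  (1-y)^2\big(\gamma_sy+\lambda_s(1-y)\big) & \mbox{for }0\le y\le 1, \\[1mm]
  \displaystyle\alpha_s^{-2}\max_{0\le r\le1}r(1-r)\big(\theta_s(y-1)-D_sr\big)
  & \mbox{for }y>1.
  \end{cases}
$$
The substitution $r=\omega\xi$ shows that for $\xi\ge 0$,
\begin{equation}\label{2.g}
  \varphi_s(1+\xi)=\xi^2g_s(\xi), \quad
  g_s(\xi)=\alpha_s^{-2}\max_{0\le\omega\le\theta_s/D_s}
  \omega(\theta_s-D_s\omega)(1-\omega\xi).
\end{equation}
The function $g_s$ is positive, convex, and nonincreasing, and $g_s(0)=\gamma_s$.
Lemma \ref{lem.num} in the Appendix states that for all $s$, $t>0$ and $z\ge0$,
\begin{align}
  & \gamma_t\le\min\Big\{\frac{\lambda_t}{2},\,\lambda_t-\frac34\lambda_t^2\Big\},
  \label{2.a} \\
  & \varphi_t(1+z)+\lambda_tz\bigg(1-\frac{(1+z)^2}{1+s}\bigg)\le\alpha_s^2\lambda_s.
  \label{2.b}
\end{align}
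In particular, $0<\varphi_s(y)\le(y-1)^2$ for $y\neq1$.

\begin{lemma}\label{lem.point}
For all $s$, $t>0$ and $x$, $y\ge0$,
\begin{equation}\label{2.point}
  \varphi_t(x)-\lambda_t\frac{G(x,x)+sG(x,y)}{1+s}\le\alpha_s^2\varphi_s(y).
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $\lambda=\lambda_t$, $\gamma=\gamma_t$, $\theta=\theta_s$, $\eps=1/(1+s)$, and
$D=D_s=3/4+\eps$. The left-hand side of \eqref{2.point} equals
$$
  L=\varphi_t(x)-\lambda(x-1)^2(1+\eps x)-\lambda\theta x(x-1)(y-1).
$$
By \eqref{2.a} and $\lambda\le1$, the number $D':=\lambda(1+\eps)-\gamma$ satisfies
$D'\ge\lambda^2D$.

{\em Case 1: $x\le1$.} With $\xi=1-x$, the definition of $\varphi_t$ gives
$$
  L=\xi(1-\xi)\big(\lambda\theta(y-1)-D'\xi\big)
  \le r(1-\xi)\big(\theta(y-1)-Dr\big), \quad\mbox{where }r=\lambda\xi\le\xi.
$$
If the last expression is positive, then $y>1$, and replacing $1-\xi$ by $1-r$ shows that
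$L\le\alpha_s^2\varphi_s(y)$. Otherwise, $L\le0$.

{\em Case 2: $x>1$ and $y\ge1$.} Here $L\le(\gamma-\lambda)(x-1)^2\le0$ by \eqref{2.g}.

{\em Case 3: $x>1$ and $y<1$.} Write $\eta=1-y\in(0,1]$ and $x=1+\eta z$. Then
$L=\eta^2f(\eta)$, where
$$
  f(\eta)=z^2g_t(\eta z)-\lambda z^2\big(1+\eps(1+\eta z)\big)+\lambda\theta z(1+\eta z).
$$
For fixed $z$, this function is convex on $[0,1]$. We have
$$
  f(0)=\lambda\theta z-D'z^2\le\frac{\lambda^2\theta^2}{4D'}\le\frac{\theta^2}{4D}
  =\alpha_s^2\gamma_s,
$$
while $f(1)$ is the left-hand side of \eqref{2.b}. Hence
$L\le\alpha_s^2\eta^2((1-\eta)\gamma_s+\eta\lambda_s)=\alpha_s^2\varphi_s(y)$.
\end{proof}

For a nonnegative random variable $X$ with finitely many values, we define
$$
  N(X)=\sup_{t>0}\big(\E\varphi_t(X)\big)^{3/2}.
$$
This number is finite, and it is positive unless $X=1$ almost surely.

\begin{lemma}\label{lem.N}
Any two such random variables on the same probability space satisfy
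$$
  -9N(X)\,\E G(X,Y)\le N(Y)\,\E G(X,X).
$$
\end{lemma}

\begin{proof}
We may suppose that $\E G(X,Y)<0$. Then $\E G(X,X)>0$, and we choose
$s=-\E G(X,X)/\E G(X,Y)$. The second term in \eqref{2.point} has zero expectation, so
$\E\varphi_t(X)\le\alpha_s^2\E\varphi_s(Y)$ for all $t>0$. Thus
$N(X)\le\alpha_s^3N(Y)=(s/9)N(Y)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mono}]
Fix $c\in(0,\infty)^n$, and choose $\delta\in(0,1)$ such that
$9(1-\delta)\pi_ia_{ii}\ge\sum_{j\neq i}\pi_ja_{ji}$ for all $i$.

{\em Step 1: Nonnegative weights.} We claim that the convex hull of the vectors
$$
  \big(E_i(x)-\delta a_{ii}c_iG(x_i,x_i)\big)_{i=1}^n, \quad x\in[0,\infty)^n,
$$
does not meet $(-\infty,0)^n$. Otherwise, there is a random vector $(X_1,\ldots,X_n)$ with
finitely many values such that
$$
  (1-\delta)a_{ii}c_i\E G(X_i,X_i)<-\sum_{j\neq i}a_{ij}c_j\E G(X_i,X_j)
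  \quad\mbox{for all }i.
$$
No $X_i$ equals $1$ almost surely, since both sides would vanish. We multiply by
$9N(X_i)/\E G(X_i,X_i)$ and apply Lemma \ref{lem.N}. With $m_i=c_iN(X_i)>0$, this gives
$9(1-\delta)a_{ii}m_i<\sum_{j\neq i}a_{ij}m_j$. Multiplying by $\pi_i$ and summing over $i$,
we contradict the choice of $\delta$.

By the separation theorem, there exists $\omega\in[0,\infty)^n\setminus\{0\}$ such that
$\sum_i\omega_iE_i(x)\ge\delta\sum_i\omega_ia_{ii}c_iG(x_i,x_i)$ for all $x$.
Let $I=\{i:\omega_i>0\}$. After multiplying $\omega$ by a constant,
\begin{equation}\label{2.I}
  \sum_{i\in I}\omega_iE_i(x)\ge\sum_{i\in I}G(x_i,x_i)
  \quad\mbox{for all }x\in[0,\infty)^n.
\end{equation}

{\em Step 2: Positive weights.} We show by induction over $n$ that \eqref{2.I} can be achieved
with $I=\{1,\ldots,n\}$. This is clear for $n=1$. If the complement $J$ of $I$ is not empty,
the induction hypothesis for the subsystem $J$ provides $\omega'_j>0$ such that
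$$
  \sum_{j\in J}\omega_j'E_j(x)\ge\sum_{j\in J}G(x_j,x_j)
  +\sum_{j\in J,\,i\in I}\omega_j'a_{ji}c_iG(x_j,x_i)
  \ge\frac12\sum_{j\in J}G(x_j,x_j)-C\sum_{i\in I}G(x_i,x_i).
$$
In the last step, we used $G(x,y)\ge-|x-1||y-1|$ and \eqref{2.Gb}. Adding $C+1$ times
\eqref{2.I} and doubling the result completes the induction.

{\em Step 3: Conclusion.} Set $w_i=\omega_i/c_i^2$. If $c$ is replaced by a nearby point
$\tilde c$, the coefficients $w_i\tilde c_i^2a_{ij}\tilde c_j$ of $G(x_i,x_j)$ in the weighted
sum of \eqref{2.scale} are close to $\omega_ia_{ij}c_j$. By \eqref{2.Gb}, this sum is still
at least $\frac12\sum_iG(x_i,x_i)$, now with $x_i=u_i/\tilde c_i$. The first inequality in
\eqref{2.Gb} yields \eqref{1.mono} after multiplying $w$ by a constant.
\end{proof}

\begin{remark}\label{rem.13}\rm
Let $n=3$, $a_{ii}=1$, $a_{12}=a_{23}=a_{31}=13$, let all other coefficients vanish, and let
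$c=(1,1,1)$. For each $i$, the sum of $E_i(x)$ over the three cyclic permutations of
$x=(2/3,5/2,0)$ equals $5/27+63/8+1-169/18<0$. Hence \eqref{1.mono} fails for all weights.
In this example, $\rho=13$.
\qed
\end{remark}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

For $0<\eps<1$, let $u^0_{\eps,i}=e^{\eps\Delta}u_i^0+\eps$, where $e^{\eps\Delta}$ is the
Neumann heat semigroup. These functions are bounded, have a positive lower bound, and converge
to $u_i^0$ weakly* as measures. The time step $\tau=\tau(\eps)\le\eps$ will be chosen in Step 2.
We set $t_k=k\tau$. In Steps 2--5, constants are independent of $\eps$ and $\tau$.

{\em Step 1: The time-discrete problem.} Starting from $u^0_\eps$, we solve
\begin{equation}\label{3.disc}
  u_i^k-u_i^{k-1}=\tau\Delta F_i(u^k)\quad\mbox{in }\Omega, \quad
  \na F_i(u^k)\cdot\nu=0\quad\mbox{on }\pa\Omega.
\end{equation}
We include the argument because $a_{i0}$ may vanish.
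For $u\in(0,\infty)^n$, the matrix $A(u)\diag(u)$ has the diagonal entries
$u_i(p_i(u)+a_{ii}u_i)$ and the off-diagonal entries $u_ia_{ij}u_j$. It is strictly diagonally
dominant, so $A(u)$ is invertible. The relations $u_i\le(F_i(u)/a_{ii})^{1/2}$ and
$u_i=F_i(u)/p_i(u)$ show that $F$ is a proper map of $(0,\infty)^n$ into itself. By Hadamard's
theorem, it is a diffeomorphism.

Suppose that $0<m\le u_i^{k-1}\le M$, and let $K$ be the set of all $v\in L^2(\Omega;\R^n)$ with
$0<v_*\le v_i\le v^*$, where $v_*$ and $v^*$ are constants. For $v\in K$, put
$q_i=p_i(F^{-1}(v))$. Since $p_i^2\ge a_{ii}F_i$, we have
$\sqrt{a_{ii}v_*}\le q_i\le C(1+\sqrt{v^*})$. By the maximum principle, the solution to the
Neumann problem $\tilde v_i/q_i-\tau\Delta\tilde v_i=u_i^{k-1}$ satisfies
$$
  m\sqrt{a_{ii}v_*}\le\tilde v_i\le CM(1+\sqrt{v^*}).
$$
Thus $v\mapsto\tilde v$ maps $K$ into itself if $v_*$ is small and $v^*$ is large. This map is
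continuous, and its range is bounded in $H^1(\Omega)$. Schauder's theorem provides a fixed point
$v$, which lies in $W^{2,p}_\nu(\Omega)$ for all $p<\infty$. Then $u^k=F^{-1}(v)$ solves
\eqref{3.disc} and lies between two positive constants.
Moreover, $\bar u^k=\bar u^0_\eps$, so $\|u^k\|_1\le C$.

{\em Step 2: Uniform estimates.} The function $\psi_i^k=\cN u_i^k$ satisfies
\begin{equation}\label{3.psi}
  \psi_i^k-\psi_i^{k-1}=\tau\big(\overline{F_i(u^k)}-F_i(u^k)\big).
\end{equation}
Let $0\le w\in C^1(\overline\Omega)$. We multiply the gradient of \eqref{3.psi} by
$w\na\psi_i^k$ and integrate by parts:
\begin{equation}\label{3.loc}
  \frac{1}{2\tau}\int_\Omega w\big(|\na\psi_i^k|^2-|\na\psi_i^{k-1}|^2\big)dx
  +\int_\Omega w(u_i^k-\bar u_i^k)F_i(u^k)dx
  \le\int_\Omega F_i(u^k)\na w\cdot\na\psi_i^kdx.
\end{equation}
Take $w=1$ and set $y_k=\sum_i\|\na\psi_i^k\|_2^2$. As $u_iF_i(u)\ge a_{ii}u_i^3$ and $F$ grows
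quadratically, there exists $c_0>0$ such that
\begin{equation}\label{3.y}
  y_k-y_{k-1}+c_0\tau\|u^k\|_3^3\le C\tau.
\end{equation}

For measure data, $y_0$ need not be bounded, and we use a weight in time. Fix $q\in(1,2)$ with
$q\ge2d/(d+2)$ and $\beta\in(q-1,1)$. Then choose $\tau\le\eps$ such that $\tau^\beta y_0\le1$.
The embedding $L^q(\Omega)\hookrightarrow H^1(\Omega)'$ and interpolation with the $L^1$ bound
give $y_k\le C\|u^k\|_q^2\le C\|u^k\|_3^{3(1-1/q)}$. By Young's inequality,
$$
  (t_{k+1}^\beta-t_k^\beta)y_k\le\tau t_k^{\beta-1}y_k
  \le\frac{c_0}{2}\tau t_k^\beta\|u^k\|_3^3+C\tau t_k^{\beta-q}, \quad k\ge1.
$$
We multiply \eqref{3.y} by $t_k^\beta$ and sum by parts, observing that $\beta-q>-1$. For the
piecewise constant function $u^{(\tau)}(t)=u^k$, $t\in(t_{k-1},t_k]$, it follows that
\begin{equation}\label{3.L3}
  \int_0^Tt^\beta\|u^{(\tau)}(t)\|_3^3dt\le C(T).
\end{equation}
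Since $\|u\|_2^2\le\|u\|_1^{1/2}\|u\|_3^{3/2}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{3.init}
  \int_0^t\|F(u^{(\tau)})\|_1ds\le Ct^{(1-\beta)/2}\quad\mbox{for }0<t\le2.
\end{equation}

{\em Step 3: Weak limits.} Along a sequence $\eps\to0$, we have
$u^{(\tau)}\rightharpoonup u$ in $L^3$ and $F(u^{(\tau)})\rightharpoonup V$ in $L^{3/2}$ on
$\Omega\times I$ for every interval $I\Subset(0,\infty)$, and $(u^{(\tau)})$ generates a Young
measure $\mu_{x,t}$ on $[0,\infty)^n$ with
$$
  u(x,t)=\int zd\mu_{x,t}(z), \quad V(x,t)=\int F(z)d\mu_{x,t}(z).
$$
The limit in \eqref{3.disc} gives \eqref{1.weak} with $V_i$ in place of $F_i(u)$.
The functions $\psi_i^{(\tau)}=\cN u_i^{(\tau)}$ are bounded in $L^3(I;W^{2,3}(\Omega))$. By
\eqref{3.psi}, their discrete time derivatives are bounded in $L^{3/2}(\Omega\times I)$. The
discrete Aubin--Lions lemma \cite[Theorem 1]{DrJu12} shows that
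$\psi_i^{(\tau)}\to\psi_i:=\cN u_i$ strongly in $L^3(I;W^{1,3}(\Omega))$.

Let $0\le w\in C_0^\infty(\Omega\times(0,\infty))$. We use $w(\cdot,t_k)$ in \eqref{3.loc},
multiply by $\tau$, sum by parts, and pass to the limit:
\begin{align*}
  \limsup_{\eps\to0}\iint w(u_i^{(\tau)}-\bar u^0_{\eps,i})F_i(u^{(\tau)})dxdt
  &\le\iint\Big(\frac12\pa_tw|\na\psi_i|^2+V_i\na w\cdot\na\psi_i\Big)dxdt \\
  &=\iint w(u_i-\bar u_i)V_idxdt.
\end{align*}
The equality is Lemma \ref{lem.energy}, applied to $(u_i,V_i)$. The terms with the mean values
cancel in the limit. Since $z_iF_i(z)\ge0$, the lower semicontinuity property of Young measures
implies that $\int z_iF_i(z)d\mu_{x,t}\le u_iV_i$ a.e. Equivalently, with $c=u(x,t)$,
\begin{equation}\label{3.young}
  \int(z_i-c_i)\big(F_i(z)-F_i(c)\big)d\mu_{x,t}(z)\le0, \quad i=1,\ldots,n.
\end{equation}

{\em Step 4: Strong convergence.} Fix a point $(x,t)$ at which \eqref{3.young} holds. If $c_j=0$,
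then $\mu_{x,t}$ is concentrated on $\{z_j=0\}$. We delete these species and apply Proposition
\ref{prop.mono} to the remaining subsystem. The sum of \eqref{3.young} with the weights $w_i(c)$
gives $\int|z-c|^2d\mu_{x,t}\le0$. Hence $\mu_{x,t}$ is the Dirac mass at $u(x,t)$.
Consequently, $V=F(u)$, which proves \eqref{1.weak}, and a subsequence of $(u^{(\tau)})$
converges to $u$ a.e.

{\em Step 5: Initial datum and properties (i), (ii).} Let $\phi=e^{\sigma\Delta}\phi_0$ with
$\sigma>0$ and $\phi_0\in C^0(\overline\Omega)$. Then $\phi\in W^{2,3}_\nu(\Omega)$ and
$\Delta\phi\in L^\infty(\Omega)$. It follows from \eqref{3.disc} and \eqref{3.init} in the limit
$\eps\to0$ that
$$
  \bigg|\int_\Omega u_i(t)\phi dx-\int_{\overline\Omega}\phi du_i^0\bigg|
  \le C\|\Delta\phi\|_\infty t^{(1-\beta)/2}\quad\mbox{for a.e. }t\in(0,1).
$$
Such functions $\phi$ are dense in $C^0(\overline\Omega)$ and the mass is bounded, so the initial
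datum is attained.

If $u_i^0\in H^1(\Omega)'$, then $y_0\le C$, and \eqref{3.y} bounds $u^{(\tau)}$ in $L^3(Q_T)$.
Together with \eqref{1.weak} and Lemma \ref{lem.energy}, this proves (i).

In the situation of (ii), we multiply \eqref{3.disc} by $h_0'(u^k)$. Convexity and \eqref{1.log}
give
$$
  \int_\Omega h_0(u^k)dx+\kappa\tau\sum_{i=1}^n\int_\Omega|\na(u_i^k)^{1/2}|^2dx
  \le\int_\Omega h_0(u^{k-1})dx.
$$
Jensen's inequality and $\pa h_0/\pa u_i\le\pi_i$ show that
$\int_\Omega h_0(u_\eps^0)dx\le\int_\Omega h_0(u^0)dx+C\eps$. We sum over $k$ and let $\eps\to0$,
using Fatou's lemma and the weak lower semicontinuity of the norm. This yields the entropy
inequality, which in turn implies that $u_i>0$ a.e.
\qed


\section{Systems without entropy}\label{sec.no}

This section contains the proof of Theorem \ref{thm.no}. A long cycle of species has no entropy of
the form $\sum_ih_i(u_i)$. We couple it to a cycle of fast species, which forces any entropy to
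take this form in the limit of infinite speed.

Fix $r\in(8,\rho_0)$, $\delta\in(0,\rho_0-r)$, and an integer $m\ge3$ with $30(8/r)^{m-2}<1$.
Indices are taken modulo $m$, and $e_1,\ldots,e_m$ are the unit vectors of $\R^m$. Let $A^0(u)$ be
the Jacobian of $u\mapsto(u_i(u_i+ru_{i+1}))_{i=1}^m$.

\begin{lemma}\label{lem.cycle}
Let $h(u)=\sum_{i=1}^mh_i(u_i)$ with convex $h_i\in C^2(0,\infty)$. If $z^Th''(u)A^0(u)z\ge0$ for
all $u\in(0,\infty)^m$ and $z\in\R^m$, then $h$ is affine.
\end{lemma}

\begin{proof}
With $g_i(x)=x^2h_i''(x)$ and $z_i=u_i\xi_i$, the hypothesis reads
\begin{equation}\label{4.form}
  \sum_{i=1}^mg_i(u_i)\big((2u_i+ru_{i+1})\xi_i^2+ru_{i+1}\xi_i\xi_{i+1}\big)\ge0.
\end{equation}
Let only $\xi_i$ and $\xi_{i+1}$ be nonzero, and let $u_i=x$, $u_{i+1}=y$, $u_{i+2}\to0$. The
discriminant condition gives $r^2yg_i(x)\le8(2x+ry)g_{i+1}(y)$. If $h$ is not affine, all $g_i$
are therefore positive everywhere, and
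\begin{equation}\label{4.up}
  g_i(x)\le2g_{i+1}(y)\quad\mbox{for }x\le y.
\end{equation}
Next, take $u_i=(2/r)^{i-1}$ for $1\le i\le m$. Set $G_i=u_ig_i(u_i)$,
$\xi_i=(-1)^iG_i^{-1/2}$ for $i<m$, and $\xi_m=0$. Then \eqref{4.form} becomes
$\sum_{i=1}^{m-2}(G_i/G_{i+1})^{1/2}\le2(m-1)$. By the arithmetic-geometric mean inequality,
$$
  \frac{G_1}{G_{m-1}}\le\bigg(\frac{2(m-1)}{m-2}\bigg)^{2(m-2)}\le\frac{15}{2}\,4^{m-2}.
$$
Applying \eqref{4.up} twice, we arrive at the contradiction
$$
  g_1(1)\le\frac{15}{2}\Big(\frac8r\Big)^{m-2}g_{m-1}(u_{m-1})
  \le30\Big(\frac8r\Big)^{m-2}g_1(1)<g_1(1).
$$
Hence $h$ is affine.
\end{proof}

Let $n=2m$ and $X=(u,y)\in\cO:=(0,\infty)^m\times(0,\infty)^m$. We split vectors in $\R^{2m}$ as
$z=(z_u,z_y)$. Define
$$
  S_i(X)=u_i(u_i+ru_{i+1}+\delta y_i), \quad T_i(X)=y_i(y_i+y_{i+1}+u_i), \quad i=1,\ldots,m.
$$
For $k\in\N$, take the coefficients of the SKT system with fluxes $(S,kT)$, and add $1/k$ to every
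$a_{ij}$, $1\le i,j\le n$. The resulting coefficients are positive, and estimating the spectral
radius by row sums gives $\rho\le r+\delta+n/k<\rho_0$ for large $k$. Suppose that Theorem
\ref{thm.no} is false. Then, for every large $k$, this system has an entropy $h_k$ for some
$a_{i0}\ge0$.

{\em Step 1: Passage to a limit.} Replacing $h_k(X)$ by $h_k(RX)$ divides $a_{i0}$ by $R$, so we
may assume that $a_{i0}\le1/k$. The diffusion matrices then satisfy
$A_k=\binom{S'}{kT'}+o(1)$ locally uniformly in $\cO$. We consider two kinds of pairs, consisting
of a constant vector $f$ and a vector field $b$:
$$
  \mbox{(a)}\ \ f\in\R^{2m},\ \ b=(0,T'f); \qquad
  \mbox{(b)}\ \ f=(\zeta,0),\ \zeta\in\R^m,\ \ b=\binom{S'}{T'}^{-1}f.
$$
The inverse exists by Step 1 of Section \ref{sec.ex}. The fields $b_k=A_kf/k$ in case (a) and
$b_k=A_k^{-1}f$ in case (b) converge locally uniformly to $b$, and by \eqref{1.ent},
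\begin{equation}\label{4.fb}
  f^Th_k''b_k\ge0\quad\mbox{in }\cO.
\end{equation}
We have $\pa_uT=Y:=\diag(y)$ and
\begin{equation}\label{4.J}
  J:=\pa_yT=\sum_{i=1}^m\Big(\frac{T_i}{y_i}e_i\otimes e_i+y_ie_i\otimes(e_i+e_{i+1})\Big).
\end{equation}
In case (b), $b_u=B^{-1}\zeta$ with the Schur complement
$B(u,y)=A^0(u)+\delta Y-\delta\diag(u)J^{-1}Y$. The diagonal dominance of $Y^{-1}J$ shows that the
row-sum norm of $J^{-1}Y$ is at most $\max_iy_i/(y_i+u_i)$. Hence, the other variables being fixed,
\begin{equation}\label{4.B}
  B(u,y)\to A^0(u)\quad\mbox{as }y\to0, \qquad
  \frac{B(u,y)}{\delta y_i}\to e_i\otimes e_i\quad\mbox{as }y_i\to\infty.
\end{equation}

Fix a closed ball in $\cO$ with center $X_0$. Subtracting an affine function and multiplying by a
constant, we achieve that $h_k\ge0$, $h_k(X_0)=0$, and that the maximum of $h_k$ on the ball is $1$.
A subsequence converges in $[0,\infty]$ on a countable dense subset of $\cO$. Let $D$ be the
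interior of the convex hull of the points with finite limit. Then $D$ is not empty. By convexity,
$h_k$ converges locally uniformly in $D$ to a convex function $h$, and $h_k\to\infty$ locally
uniformly in $\cO\setminus\overline D$.

{\em Step 2: Normals of $D$.} Call $X\in\pa D\cap\cO$ regular if $D$ has a unique exterior unit
normal $\nu$ at $X$. We claim that at such a point, all pairs (a) and (b) satisfy
\begin{equation}\label{4.nu}
  (\nu\cdot f)(\nu\cdot b(X))\ge0.
\end{equation}
This is an analog of the condition for invariant regions in \cite{CCS77}. Changing the sign of
$(f,b)$ if necessary, we may assume that $\nu\cdot b(X)>0$. For small $\eps>0$, the point
$X^-=X-\eps b(X)$ lies in $D$. The integral curve of $b_k$ starting at $X^-$ reaches at time
$2\eps$ a point $X_k^+$, and
$$
  X_k^+\to X^+=X+\eps b(X)+o(\eps)\in\cO\setminus\overline D\quad\mbox{as }k\to\infty.
$$
By \eqref{4.fb}, $f\cdot\na h_k(X_k^+)\ge f\cdot\na h_k(X^-)\ge-C(\eps)$. For every $Z\in D$,
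$$
  \na h_k(X_k^+)\cdot(X_k^+-Z)\ge h_k(X_k^+)-h_k(Z)\to\infty.
$$
Thus $|\na h_k(X_k^+)|\to\infty$, and any limit $\nu^+$ of the normalized gradients satisfies
$f\cdot\nu^+\ge0$ and $\nu^+\cdot(X^+-Z)\ge0$ for all $Z\in D$. The uniqueness of the normal implies
that $\nu^+\to\nu$ as $\eps\to0$. Hence $f\cdot\nu\ge0$, proving \eqref{4.nu}.

{\em Step 3: $D=\cO$.} For the pairs (a), inequality \eqref{4.nu} says that the linear forms
$\nu\cdot f$ and $\nu_y\cdot T'f$ have a nonnegative product. Therefore
$(T')^T\nu_y=\lambda\nu$ for some $\lambda\in\R$. If $\nu_y\neq0$, then $\lambda\neq0$ because $J$
is invertible, and $\mu:=\nu_y/\lambda$ satisfies
\begin{equation}\label{4.mu}
  \nu=\sum_{i=1}^m\mu_i\na T_i, \quad \mu=Y^{-1}\nu_u, \quad J^T\mu=\lambda\mu.
\end{equation}
The regular points have full surface measure, and $\nu$ is continuous on them. By Alexandrov's
theorem, $\nu$ is differentiable along them at almost every point, with a symmetric derivative on
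the tangent space. So, if $\nu_y\neq0$ at some regular point, we find such a point of
differentiability near which \eqref{4.mu} holds at all regular points.
There, the symmetry of the derivatives of $\nu$ and $\na T_i$ gives
$$
  \pa_z\mu\cdot T'z'=\pa_{z'}\mu\cdot T'z\quad\mbox{for all tangent vectors }z,\ z'.
$$
A vector $z'$ is tangent exactly if $\mu\cdot T'z'=0$, and $T'$ is surjective. Hence $\pa_z\mu$ is
parallel to $\mu$ for every $z\in\ker T'$. Differentiating $J^T\mu=\lambda\mu$ in such a direction,
we see that $(\pa_zJ)^T\mu$ is parallel to $\mu$. For the vector $z\in\ker T'$ with $z_y=e_j$,
formula \eqref{4.J} yields
$$
  (\pa_zJ)^T\mu=\mu_j\big((1-T_j/y_j^2)e_j+e_{j+1}\big).
$$
Choose $j$ with $\mu_j\neq0$. Then $\mu_{j+1}\neq0$ and $\mu_{j+2}=0$. The same argument with $j+1$
in place of $j$ gives $\mu_{j+2}\neq0$, a contradiction.

We conclude that $\nu_y=0$ at all regular points. The indicator function of $D$ is thus independent
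of $y$ in $\cO$, that is, $D=D'\times(0,\infty)^m$. If $D'\neq(0,\infty)^m$, then $D'$ has a regular
boundary point $u\in(0,\infty)^m$ with normal $\nu_u$. Inequality \eqref{4.nu} for the pairs (b)
shows that $\nu_u$ is a left eigenvector of $B(u,y)$ for all $y$. By \eqref{4.B}, it is a left
eigenvector of every $e_i\otimes e_i$ and of $A^0(u)$. The former implies that $\nu_u=\pm e_j$ for
some $j$, which is incompatible with $A^0_{j,j+1}(u)=ru_j\neq0$. Hence $D=\cO$. In particular, $h$ is
finite in $\cO$, and by the normalization of $h_k$, it is not affine.

{\em Step 4: End of the proof.} The Hessians $h_k''$ are locally bounded as measures, so
\eqref{4.fb} gives $f^Th''b\ge0$ in the sense of measures. Write $h''=H\Delta h$ with a bounded
symmetric density $H$. At $\Delta h$-almost every point, the pairs (a) yield $f^TH(0,T'f)\ge0$ for
all $f$. Replacing $f$ by $f+tz$ with $z\in\ker T'$ and $t\in\R$, we find that $(Hz)_y=0$.
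This means that $\na_yh$ is locally constant along the level sets of $T$. In the coordinates $(T,y)$,
we therefore have locally $\na_yh=W(T)$. The matrix of distributions
$$
  \pa_y^2h=W'(T)J=\sum_{i=1}^m\Big(\frac{T_i}{y_i}\pa_iW\otimes e_i
  +y_i\pa_iW\otimes(e_i+e_{i+1})\Big)
$$
is symmetric. Since the functions $1/y_i$ and $y_i$ are linearly independent, $\pa_iW$ is parallel
to both $e_i$ and $e_i+e_{i+1}$. Hence $W'=0$, and $h(u,y)=h^0(u)$ up to an affine function.

Write $(h^0)''=H^0\Delta h^0$. The pairs (b) show that $z^TH^0(u)B(u,y)z\ge0$ for
$\Delta h^0$-almost every $u$ and all $y$ and $z$. By \eqref{4.B}, the same is true with $A^0(u)$ or
$e_i\otimes e_i$ in place of $B$. The inequalities $z_i(H^0z)_i\ge0$ force $H^0$ to be diagonal, so
$h^0$ is a sum of convex functions of one variable. Let $0\le\chi\in C_0^\infty(0,\infty)$,
$\chi\not\equiv0$. As $A^0$ is homogeneous, the smooth function $\int_0^\infty\chi(t)h^0(tu)dt$
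satisfies the hypotheses of Lemma \ref{lem.cycle}. It is not affine, since $h^0$ is convex and not
affine. This contradiction proves Theorem \ref{thm.no}.
\qed


\section{Uniqueness, regularity, and large-time behavior}\label{sec.time}

\begin{proof}[Proof of Theorem \ref{thm.time} (i)]
Inequality \eqref{1.mono} is preserved under convex combinations of the weights. By Proposition
\ref{prop.mono} and a partition of unity, we may take $w(c)$ smooth in $(0,\infty)^n$. Then
$w_i(v)$ is positive and Lipschitz continuous on $\overline{Q_T}$. The difference $z=u-v$ has zero
mean, and $\psi=\cN z\in C^0([0,T];H^1(\Omega))$ vanishes at $t=0$. Let
$\mathcal{E}=\frac12\sum_i\int_\Omega w_i(v)|\na\psi_i|^2dx$. Lemma \ref{lem.energy} with
$V=F_i(u)-F_i(v)$ and \eqref{1.mono} give
$$
  \frac{d\mathcal{E}}{dt}+\|z\|_2^2+\|z\|_3^3
  \le C\|\na\psi\|_2^2+C\|z\|_2\|\na\psi\|_2+C\|z\|_3^2\|\na\psi\|_3.
$$
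By Ehrling's lemma, $\|\na\psi\|_3\le\eta\|z\|_3+C(\eta)\|\na\psi\|_2$ for every $\eta>0$. Young's
inequality then leads to $d\mathcal{E}/dt\le C(\mathcal{E}+\mathcal{E}^{3/2})$. Since $\mathcal{E}$
is bounded and $\mathcal{E}(0)=0$, Gronwall's lemma shows that $\mathcal{E}=0$.
\end{proof}

The other two parts rest on a local regularity criterion. Let
$P_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
$$
  E(r,c)=\fint_{P_r}\big(|u-c|^2+|u-c|^3\big)dxdt.
$$
We follow the classical scheme of excess decay (see \cite{GiSt82} for parabolic systems), with
\eqref{1.mono} in place of a Caccioppoli inequality.

\begin{lemma}\label{lem.reg}
For every $c^0\in(0,\infty)^n$, there exist $\eps_0$, $C>0$ with the following property. If $u$ is
a weak solution, $P_{2r}\Subset\Omega\times(0,\infty)$, and $E(2r,c^0)\le\eps_0$, then $u$ is smooth
in $P_r$ and $|u-c^0|\le CE(2r,c^0)^{1/2}$ in $P_r$.
\end{lemma}

\begin{proof}
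Let $U$ and $w$ be given by Proposition \ref{prop.mono} at $c^0$, and let $U'\subset U$ be a closed
ball centered at $c^0$. Linearizing \eqref{1.mono}, we obtain $z^T\diag(w)A(c)z\ge|z|^2$ for
$c\in U'$. By the usual energy estimates, every distributional solution to
$\pa_tz=A(c)\Delta z$ in the unit cylinder $P_1$ around the origin with $\fint_{P_1}|z|^2\le1$ is
smooth and satisfies
\begin{equation}\label{5.lin}
  |z(0)|^2\le C_1, \quad \fint_{P_\vartheta}|z-z(0)|^2dxdt\le C_1\vartheta^2
  \quad\mbox{for }0<\vartheta\le\frac12,
\end{equation}
uniformly in $c\in U'$. Fix $\vartheta\le1/2$ with $C_1\vartheta<1$.

{\em Step 1: Decay of the excess.} We claim that if $c\in U'$ and $E(r,c)$ is sufficiently small,
there exists $c'$ such that
\begin{equation}\label{5.decay}
  |c'-c|^2\le C_1E(r,c), \quad E(\vartheta r,c')\le\vartheta E(r,c).
\end{equation}
Otherwise, after a parabolic rescaling, there are solutions $u^k$ in $P_1$ and $c^k\to c$ in $U'$
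with $0<\eps_k^2:=E(1,c^k)\to0$ for which no such $c'$ exists. The functions
$z^k=(u^k-c^k)/\eps_k$ satisfy $\fint_{P_1}(|z^k|^2+\eps_k|z^k|^3)=1$ and
$$
  \pa_tz^k=\Delta V^k, \quad
  V^k=\eps_k^{-1}\big(F(u^k)-F(c^k)\big)=A(c^k)z^k+O(\eps_k|z^k|^2).
$$
The last term is $\eps_k^{1/3}$ times a bounded sequence in $L^{3/2}(P_1)$. Hence, along a
subsequence, $z^k\rightharpoonup z$ in $L^2(P_1)$, where $\pa_tz=A(c)\Delta z$. Set $y^k=z^k-z$ and
$\Gamma^k=V^k-A(c)z$, so that $\pa_ty^k=\Delta\Gamma^k$.

Let $\zeta\in C_0^\infty(P_1)$, and let $\psi_i^k(t)\in W^{2,3}(B_1)\cap W_0^{1,3}(B_1)$ solve
$-\Delta\psi_i^k=\zeta y_i^k$. Then $\psi_i^k$ is bounded in $L^2(H^2)$ and $\eps_k^{1/3}\psi_i^k$
in $L^3(W^{2,3})$. The equation $\pa_t(\zeta y_i^k)=y_i^k\pa_t\zeta+\zeta\Delta\Gamma_i^k$ bounds
$\pa_t\psi_i^k$ in $L^{3/2}(P_1)$. By the Aubin--Lions lemma,
$$
  \psi_i^k\to0\quad\mbox{in }L^2(H^1), \qquad
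  \eps_k^{1/3}\psi_i^k\to0\quad\mbox{in }L^3(W^{1,3}).
$$
We test the same equation with $\psi_i^k$, which is justified as in Lemma \ref{lem.energy}. The time
derivative integrates to zero, and
$$
  \int_{P_1}\zeta^2y_i^k\Gamma_i^kdxdt=\int_{P_1}\Big(y_i^k\psi_i^k\pa_t\zeta
  +\Gamma_i^k(2\na\zeta\cdot\na\psi_i^k+\psi_i^k\Delta\zeta)\Big)dxdt\to0.
$$
On the support of $\zeta$, we have $c^k+\eps_kz\in U$ for large $k$, and
$\eps_k^{-1}(F(c^k+\eps_kz)-F(c^k))\to A(c)z$ uniformly. Inequality \eqref{1.mono}, with the state
$c^k+\eps_kz(x,t)$ in place of $c$, therefore implies that
$$
  \int_{P_1}\zeta^2\big(|y^k|^2+\eps_k|y^k|^3\big)dxdt
  \le\sum_{i=1}^nw_i\int_{P_1}\zeta^2y_i^k\Gamma_i^kdxdt+o(1)\to0.
$$
For $c'=c^k+\eps_kz(0)$, it follows that
$\eps_k^{-2}E(\vartheta,c')\to\fint_{P_\vartheta}|z-z(0)|^2<\vartheta$. In view of \eqref{5.lin},
this $c'$ satisfies \eqref{5.decay} for large $k$, a contradiction.

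{\em Step 2: Smoothness.} We iterate \eqref{5.decay} around an arbitrary point of $P_r$, starting
with the radius $r$ and the state $c^0$. The successive states $c^j$ satisfy
$|c^j-c^0|\le CE(2r,c^0)^{1/2}$, so they stay in $U'$ if $\eps_0$ is small, and the excess at the
radius $\vartheta^jr$ is at most $C\vartheta^jE(2r,c^0)$. This proves the pointwise bound and, by
Campanato's criterion, the H\"older continuity of $u$ in $P_r$.

Locally, define $\Phi(t)=\Phi_0+\int_{t_1}^tF(u)ds$, where $\Delta\Phi_0=u(t_1)$. Then
$\Delta\Phi=u$ and $\pa_t\Phi=F(u)$. Elliptic Schauder estimates and interpolation give
$\Phi\in C^{2+\alpha,1+\alpha/2}_{\rm loc}$ for some $\alpha>0$. Since $\pa_t\Phi=F(\Delta\Phi)$, the
difference quotients of $\Phi$ solve linear parabolic systems with H\"older continuous coefficient
matrices in $A(U')$. The interior Schauder estimates \cite[Chapter VII]{LSU68} and induction show that
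$\Phi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.time} (ii) and (iii)]
By Lebesgue's differentiation theorem, $E(r,u(x_0,t_0))\to0$ as $r\to0$ for almost every center
$(x_0,t_0)$. Thus (ii) follows from Lemma \ref{lem.reg}.

For (iii), we delete the species with zero mass, so that $\bar u\in(0,\infty)^n$. Let $z=u-\bar u$ and
$\mathcal{E}=\frac12\sum_iw_i(\bar u)\|\na\cN z_i\|_2^2\le C\|z\|_2^2$. Lemma \ref{lem.energy} and
\eqref{1.mono} give $d\mathcal{E}/dt+\|z\|_2^2+\|z\|_3^3\le0$. Hence there exists $\mu>0$ such that
$$
  \int_t^\infty\big(\|z\|_2^2+\|z\|_3^3\big)ds\le\mathcal{E}(t)\le Ce^{-\mu t}
  \quad\mbox{for }t\ge1.
$$
Set $\lambda=\mu/(d+4)$ and $r=e^{-\lambda t}$. If $t$ is large and
$\operatorname{dist}(x,\pa\Omega)>2r$, the cylinder centered at $(x,t)$ satisfies
$E(2r,\bar u)\le Cr^{-d-2}e^{-\mu t}=Cr^2\le\eps_0$. By Lemma \ref{lem.reg}, $u$ is smooth near
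$(x,t)$ and $|u(x,t)-\bar u|\le Cr$. The remaining boundary layer has measure at most $Cr$. Since
$u_i\ge0$ and the mass is conserved,
$$
  \|u_i(t)-\bar u_i\|_1=2\int_\Omega(\bar u_i-u_i(t))_+dx\le Cr=Ce^{-\lambda t}.
$$
On bounded time intervals, the estimate follows from $\|u_i(t)-\bar u_i\|_1\le2\|\bar u_i\|_1$.
\end{proof}


\begin{appendix}
\section{Auxiliary results}\label{sec.app}

The first lemma is the identity behind the duality method, with a weight.

\begin{lemma}\label{lem.energy}
Let $I$ be a bounded interval, and let $z\in L^3(\Omega\times I)$ and $V\in L^{3/2}(\Omega\times I)$
satisfy $\frac{d}{dt}\int_\Omega z\phi dx=\int_\Omega V\Delta\phi dx$ for all
$\phi\in W^{2,3}_\nu(\Omega)$. Then $\psi=\cN z\in C^0(\overline I;H^1(\Omega))$, and for every
Lipschitz continuous function $w$ on $\overline\Omega\times\overline I$,
$$
  \frac12\frac{d}{dt}\int_\Omega w|\na\psi|^2dx+\int_\Omega w(z-\bar z)Vdx
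  =\int_\Omega\Big(\frac12\pa_tw|\na\psi|^2+V\na w\cdot\na\psi\Big)dx
  \quad\mbox{in }\mathcal{D}'(I).
$$
\end{lemma}

\begin{proof}
The test functions $\phi=\cN f$ show that $\pa_t\psi=\bar V-V$. Extend $z$ evenly and $V$ oddly
across the endpoints of $I$, and mollify in time. For the mollified functions, the identity follows
from
$$
  \int_\Omega w\na\psi\cdot\na\pa_t\psi dx=\int_\Omega(V-\bar V)\diver(w\na\psi)dx
  =\int_\Omega V\diver(w\na\psi)dx.
$$
Applied with $w=1$ to the difference of two mollifications, it shows that they form a Cauchy family
in $C^0(\overline I;H^1(\Omega))$. All terms converge, since $\psi\in L^3(I;W^{2,3}(\Omega))$.
\end{proof}

\begin{lemma}\label{lem.num}
Inequalities \eqref{2.a} and \eqref{2.b} hold for all $s$, $t>0$ and $z\ge0$.
\end{lemma}

\begin{proof}
We omit the index $t$ from $\alpha_t$, $\theta_t$, $D_t$, $\lambda_t$, and $\gamma_t$. Recall that
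$t=9\alpha^3$.

{\em Step 1: Proof of \eqref{2.a}.} We have $\gamma=9\alpha/q$, where $q=3t+10+7/t>18$. If
$\alpha\ge1$, then $q\ge27\alpha^3+10\ge37\alpha$, so $\gamma<1/4$, as required. If $\alpha\le1$,
then $\gamma\le\lambda/2$, which implies the other bound for $\alpha\le2/3$. For
$b:=3\alpha\in[2,3]$, we need $(4-b)q\ge36$. This follows from $q\ge b^3+10$ and
$$
  (4-b)(b^3+10)-36=(b-2)(-b^3+2b^2+4b-2),
$$
because the last factor is concave on $[2,3]$ with the values $6$ and $1$ at the endpoints.

{\em Step 2: Reduction of \eqref{2.b} to functions of one variable.} For $H\ge0$ and $0\le r\le1$,
$$
  H^2-(4H+2D)r(1-r)(H-Dr)=\big(H(1-2r)-Dr(1-r)\big)^2+D^2r^2(1-r^2)\ge0.
$$
With $H=\theta z$ and $\sigma=\theta/(4\alpha^2)$, this gives
$\varphi_t(1+z)\le z^2/(z/\sigma+1/(2\gamma))$. Put $m=\sqrt{1+s}$, $\omega=1/m$, and $z=(m-1)x$.
The left-hand side of \eqref{2.b}, multiplied by $m/(m-1)^2$, is then at most
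\begin{align*}
  &\frac{x^2}{(1-\omega)x/\sigma+\omega/(2\gamma)}
  +\lambda x(1-x)\big((1-\omega)(1+x)+2\omega\big) \\
  &\quad\le(1-\omega)\big((\lambda+\sigma)x-\lambda x^3\big)
  +\omega\big(2\lambda x-2(\lambda-\gamma)x^2\big)
  \le(1-\omega)M_0+\omega M_1=:M.
\end{align*}
Here we used the convexity of the reciprocal and maximized over $x\ge0$, with
$$
  M_0=\frac{2\lambda}{\sqrt{27}}\Big(1+\frac{\sigma}{\lambda}\Big)^{3/2}, \quad
  M_1=\frac{\lambda^2}{2(\lambda-\gamma)}.
$$
It remains to prove that $M\le\min\{R_1,R_2\}$, where
$$
  R_1=\frac{\alpha_s^3m}{(m-1)^2}=\frac{m(m+1)}{9(m-1)}, \quad
  R_2=\frac{\alpha_s^2m}{(m-1)^2}=\bigg(\frac{m^3(m+1)^2}{81(m-1)^4}\bigg)^{1/3}.
$$

{\em Step 3: Upper bound for $M$.} By \eqref{2.a}, $M_1\le\min\{\lambda,2/3\}$. For $t\ge9$, we have
$\lambda=1$, and $\sigma=9\alpha/(4+36\alpha^3)$ decreases in $t$, as does $M_0$. For $t\le9$,
$$
  M_0=\frac{2\alpha}{\sqrt{27}}\Big(1+\frac{9}{4(1+t)}\Big)^{3/2},
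$$
and $dM_0/dt$ has the sign of $8t^2-47t+26$. So the only local maxima of $M_0$ are at some
$t_*\in(0.61,0.62)$ and at $t=9$. Using $2/\sqrt{27}<0.385$, we find that
\begin{align*}
  M_0&\le0.385\cdot0.41\cdot2.4^{3/2}<0.59 &&\mbox{at }t=t_*, \\
  M_0&\le0.385\cdot0.59\cdot1.8^{3/2}<0.55 &&\mbox{at }\alpha=0.59\ (\mbox{where }t>1.84), \\
  M_0&\le0.385\cdot1.225^{3/2}<0.55 &&\mbox{at }t=9.
\end{align*}
Hence $M_0$, $M_1\le0.59$ if $\lambda\le0.59$, while $M_0\le0.55$ and $M_1\le2/3$ otherwise.
Altogether,
$$
  M\le\frac23\quad\mbox{and}\quad M\le\max\Big\{0.59,\ 0.55+\frac{0.12}{m}\Big\}.
$$

{\em Step 4: Comparison.} The minimum of $R_1$ over $m>1$ is $(3+2\sqrt2)/9>0.64$. The derivative of
$R_2$ has the sign of $m^2-6m-3$, so $R_2$ is minimal at $m=3+2\sqrt3$, and
$$
  R_2^3\ge\frac{(3+2\sqrt3)^3}{1296}>\frac{270}{1296}>0.59^3.
$$
For $m\ge3$, we have $M\le0.59<\min\{R_1,R_2\}$. For $m<3$, we have $\alpha_s<1$, and the minimum
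equals $R_1$. If $2\le m<3$, then $M\le0.61<R_1$. If $m<2$, then $M\le2/3\le R_1$, the last inequality
being equivalent to $(m-2)(m-3)\ge0$.
\end{proof}

\end{appendix}


\end{document}
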